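\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\PN}{\mathbf{PN}}
\newcommand{\one}{\mathsf 1}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\lact}{\mathbin{\triangleright}}
\newcommand{\ract}{\mathbin{\triangleleft}}

\begin{document}

\title[Free $*$-autonomous categories without a quotient]
{Free $*$-Autonomous Categories without a Quotient:\\
Full and Faithful Completeness with Units}
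\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiplicative linear logic, proof nets, $*$-autonomous categories, full completeness, Mix, cyclic linear logic}

\begin{abstract}
Lamarche and Stra{\ss}burger described the free $*$-autonomous category by proof graphs, selected by a correctness criterion and identified by a rewriting relation. We describe the same category with neither the criterion nor the relation. Formulas are interpreted as modules over a variable finite-dimensional algebra. A family of module maps is called uniform if it preserves logical relations and commutes with extension of scalars to Frobenius algebras. We prove that the proof nets from $A$ to $B$, with both units, form a basis of the space of uniform families, and that they are exactly the nonzero uniform families that commute with tensor products of algebras. The same theorem holds for the free $*$-autonomous category on a category with finite hom-sets, for the free $*$-autonomous category with Mix, and, using bimodules, for the free cyclic $*$-autonomous category.
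\end{abstract}

\maketitle

\section*{Introduction}

An arrow of a free category with structure can be understood in two ways. To a proof theorist it is something that is written down, subject to conventions about which differences of notation to ignore. To an algebraist it is an operation that makes sense in every model. The second view needs no conventions, since two operations are equal when they take the same values. But it is informative only if ``every model'' can be replaced by a class of models that we understand independently of the syntax.

For multiplicative linear logic with units, that is, for $*$-autonomous categories~\cite{Bar79}, the first view is well developed. Lamarche and Stra{\ss}burger~\cite{LS06} proved that their category $\PN(\cA)$ of proof nets is the free $*$-autonomous category on a set~$\cA$. Other presentations had been given in~\cite{BCST96,KO99}, and Hughes~\cite{Hug12} found a very simple one over any generating category. In all of them an arrow is a class of correct syntactic objects, modulo a relation that moves the occurrences of~$\bot$. Heijltjes and Houston~\cite{HH16} showed that this relation is PSPACE-complete. So one cannot expect to remove it by an efficiently computable normal form, although this can be done in the intuitionistic case~\cite{AHH26}.

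Freeness can be restated in terms of the second view. Suppose that we are given an arrow $A\to B$ for every interpretation of the atoms in every $*$-autonomous category, and that these arrows are preserved by all $*$-autonomous functors. Then they come from a unique proof net. Here the category of proof nets is itself one of the models. We obtain the same conclusion from a much weaker hypothesis, which mentions only linear algebra.

\begin{quote}
Suppose that we are given a module map $A\to B$ for every interpretation of the atoms as finite-dimensional modules over a finite-dimensional commutative algebra. If these maps preserve logical relations and commute with extension of scalars to Frobenius algebras, then they come from a unique linear combination of proof nets. If they also commute with tensor products of algebras, and are not all zero, then they come from a single proof net.
\end{quote}

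The converse holds too. Thus the free $*$-autonomous category is isomorphic to a category of families of linear maps, with their usual composition and equality. We also show that neither of the two uniformity conditions can be dropped.

The theorem has a wider range than that of~\cite{LS06}. It allows generating arrows and equations, provided that the hom-sets stay finite, and it does not need commutativity. In particular it describes the free $*$-autonomous category with Mix and the free cyclic $*$-autonomous category. These two categories head the list of open problems in~\cite{LS06}. That list asks for descriptions by nets, whereas ours is algebraic.

A result of this kind is called a full and faithful completeness theorem, after Abramsky and Jagadeesan~\cite{AJ94}. The closest in form are those of Blute and Scott, who showed that unit-free proofs with Mix form a basis of a space of dinatural transformations, in the symmetric case~\cite{BS96} and in the cyclic case~\cite{BS98}. Devarajan, Hughes, Plotkin and Pratt~\cite{DHPP26} use binary logical relations, as we do. They treat the unit-free logic in Chu spaces, in general modulo an observational equivalence. Double glueing produces many fully complete models from compact closed categories~\cite{Tan97,SS15}. Such models identify the identity and the symmetry on $\bot\otimes\bot$, so they are not faithful on the units. Melli\`es~\cite{Mel05} obtains a fully complete model of propositional linear logic by taking a quotient of strategies. For symmetric monoidal closed categories, Soloviev~\cite{Sol97} proved that vector spaces detect equality, and Murawski and Ong~\cite{MO03} described the free category by strategies modulo rewiring. We know of no earlier theorem that gives both fullness and faithfulness for the classical units in a model defined independently of the syntax.

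Several ideas in the proof are borrowed. The characterization of definability by relations goes back to Plotkin~\cite{Plo80}, and relations built from definable elements are used in~\cite{JT93,Has99}. Our relations are an instance of the orthogonality constructions of~\cite{HS03}. The two inductions on formulas resemble normalization by evaluation~\cite{BS91}. Naming wires so that composition becomes a commutative product is Penrose's device~\cite{Pen71}, and dividing by the radical of a pairing is the universal construction of~\cite{BHMV95}. The main new ingredient is an algebra of substitutions that can be delayed, together with Lemma~\ref{lem:postpone}.

\subsection*{Outline of the paper}

The first part defines the models, states the main theorem (Theorem~\ref{thm:main}), and derives it from two propositions, one on separation and one on definability. It ends by showing that the hypotheses are needed. The second part constructs the algebra of substitutions and uses it to prove both propositions.

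\section{Uniform families of module maps}

Throughout the paper $k$ is an arbitrary field, and all vector spaces are finite-dimensional over~$k$.

\subsection{Why must the ring vary?}

In vector spaces both units are interpreted by $k$, and a proof is remembered only through its axiom links. Over a commutative algebra $R$, the unit $\one$ is interpreted by $R$ and $\bot$ by the dual space $R^*$, and these modules can differ. For $R=k[x,y]/(x,y)^2$, the module $R^*$ has $k^2$ as a quotient. Hence $R^*\otimes_RR^*$ maps onto $k^2\otimes k^2$, and its symmetry is not the identity.

A fixed ring also has many module maps between interpretations of atom-free formulas that come from no proof. Varying the interpretation of the atoms cannot exclude them. We therefore ask for uniformity in the ring as well as in the atoms.

\subsection{Free categories}

We treat a \emph{symmetric case} and a \emph{cyclic case} together. The following formulation is that of Boyarchenko and Drinfeld~\cite{BD13}, who speak of pivotal Grothendieck--Verdier categories.

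\begin{definition}
A \emph{cyclic $*$-autonomous category} is a monoidal category with an object $\bot$, a contravariant equivalence $(-)^\bot$, and natural bijections
\[
\Hom(A\otimes B,\bot)\cong\Hom(A,B^\bot),\qquad
\Hom(A\otimes B,\bot)\cong\Hom(B\otimes A,\bot),
\]
called \emph{transposition} and \emph{rotation}. The two successive rotations of $A\otimes B$, and the three successive rotations of $A\otimes B\otimes C$, must compose to the identity. In a \emph{symmetric} $*$-autonomous category the monoidal structure is symmetric and rotation is induced by the symmetry.
\end{definition}

We suppress the canonical isomorphisms for associativity, units and double negation (for the last see~\cite{CHS06}). Thus $\bot=\one^\bot$, and we put $A\parr B=(B^\bot\otimes A^\bot)^\bot$.

A \emph{form} on a sequence $A_1,\dots,A_n$ is an arrow $A_1\otimes\dots\otimes A_n\to\bot$. A \emph{rearrangement} of a sequence is any permutation in the symmetric case, and a cyclic permutation in the cyclic case. Rearrangements act naturally on forms. The identity of $A$ corresponds to the \emph{evaluation} form on $A,A^\bot$. The \emph{cut} of a form on $\Gamma,A$ with a form on $A^\bot,\Delta$ is the form on $\Gamma,\Delta$ obtained by substituting the transpose of the first into the second.

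\begin{definition}
Let $\cA$ be a set of atoms. A \emph{literal} is $\one$, $\bot$, an atom or a negated atom. \emph{Formulas} are built from literals by $\otimes$ and $\parr$. A \emph{theory} consists of a set of \emph{generators}, which are forms on nonempty sequences of literals, and a set of equations. Both sides of an equation are built from generators and evaluation forms on literals by rearrangements and cuts.
\end{definition}

We fix a theory, and write $\F$ for the symmetric or cyclic $*$-autonomous category that it presents. Its objects are the formulas.

\begin{proposition}\label{prop:examples}
The following categories are presented by theories and have finite hom-sets:
\begin{enumerate}
\item the free symmetric $*$-autonomous category $\PN(\cA)$ on a set;
\item the free symmetric $*$-autonomous category on a small category with finite hom-sets;
\item the free symmetric $*$-autonomous category with Mix on a set;
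\item the free cyclic $*$-autonomous category on a set.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) there are no generators. By~\cite{LS06} an arrow $A\to B$ is a class of proof graphs on $A^\bot,B$, and there are finitely many of these graphs.

In (2) each arrow $a\to b$ gives a generator on $a,b^\bot$, and the equations record composites and identities. By~\cite{Hug12} every arrow is represented by a function between leaves whose edges between atoms are labelled by generating arrows. There are finitely many of these for each type.

In (3) there is one generator, on $\bot,\bot$, and one equation, which says that it is invariant under exchange of its arguments. This is the usual axiom for the map $\bot\to\one$~\cite{CS97}. Write the generator as $m\colon\one\to G$, where $G=\one\parr\one$. The arrows $f\circ(m^{\otimes j}\otimes\id_A)$, with $f\colon G^{\otimes j}\otimes A\to B$ in $\PN(\cA)$, are closed under composition, tensor and transposition. So every arrow has this shape. Define a degree by $\deg\one=\deg a=0$, $\deg A^\bot=1-\deg A$ and $\deg(A\otimes B)=\deg A+\deg B$. This is an interpretation in the discrete $*$-autonomous category $\mathbb Z$, so arrows of $\PN(\cA)$ preserve it. Hence $j=\deg A-\deg B$, and (1) applies.

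In (4) there are no generators. We use cut elimination for cyclic linear logic~\cite{Yet90}, whose steps are equalities by functoriality of $\otimes$ and naturality of transposition and rotation. Every arrow is thus denoted by a cut-free proof, and a cyclic sequent has finitely many of these.
\end{proof}

\emph{From now on $\F$ is assumed to have finite hom-sets.} Nothing else about its syntax will be used.

\subsection{Models and the main theorem}

An \emph{algebra} is a finite-dimensional unital $k$-algebra, possibly zero, and a \emph{module} is a finite-dimensional bimodule. In the symmetric case all algebras are commutative and the two actions on a module agree.

The modules over $R$ form a $*$-autonomous category of the corresponding kind. The tensor is $\otimes_R$, and $M^\bot$ is the dual space $M^*$, with $(r\xi r')(u)=\xi(r'ur)$. Let $\tau\colon R^*\to k$ be evaluation at~$1$. Composition with $\tau$ identifies the module maps $M\to R^*$ with the linear maps $\chi\colon M\to k$ such that $\chi(ru)=\chi(ur)$. In these terms, transposition and rearrangement are the usual operations on multilinear maps.

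\begin{definition}
A \emph{model} $\m$ consists of an algebra $R$, a module $M_a$ for each atom, and a form of the appropriate type for each generator, such that the equations hold. It determines a structure-preserving functor $\sem{-}_\m$ from $\F$ to the $R$-modules.
\end{definition}

Two models have a product, over $R\times R'$, and a tensor product $\m\otimes\m'$, over $R\otimes_kR'$. In these models formulas and arrows are interpreted by $\sem{-}_\m\times\sem{-}_{\m'}$ and by $\sem{-}_\m\otimes_k\sem{-}_{\m'}$, respectively.

A \emph{Frobenius algebra} will mean an algebra $T$ with a linear map $\varphi\colon T\to k$ such that the bilinear map $\varphi(ss')$ is symmetric and nondegenerate. If we use it to identify $T$ with $T^*$, then $-\otimes_kT$ is a structure-preserving functor from $R$-modules to $(R\otimes_kT)$-modules. It turns $\m$ into a model $\m\otimes T$ with $\sem A_{\m\otimes T}=\sem A_\m\otimes_kT$.

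\begin{definition}
A \emph{relation} between models $\m$ and $\m'$ consists of a subalgebra $U_\one\subseteq R\times R'$ and a $U_\one$-submodule $U_a\subseteq M_a\times M'_a$ for each atom. It extends to all formulas by
\begin{align*}
U_{A\otimes B}&=\operatorname{span}\{(u\otimes v,\,u'\otimes v')\mid (u,u')\in U_A,\ (v,v')\in U_B\},\\
U_{A^\bot}&=\{(\xi,\xi')\mid \xi(u)=\xi'(u')\text{ for all }(u,u')\in U_A\}.
\end{align*}
We require that each generator, read as a multilinear map to $k$, take equal values on related arguments.
\end{definition}

\begin{definition}
A \emph{family} of type $A\to B$ assigns to each model $\m$ a module map $f_\m\colon\sem A_\m\to\sem B_\m$. It is
\begin{itemize}
\item \emph{logical} if $f_\m\times f_{\m'}$ sends $U_A$ into $U_B$, for every relation between two models;
\item \emph{stable} if $f_{\m\otimes T}=f_\m\otimes\id_T$, for every model and every Frobenius algebra;
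\item \emph{uniform} if it is logical and stable;
\item \emph{multiplicative} if it is not the zero family and $f_{\m\otimes\m'}=f_\m\otimes f_{\m'}$ for all $\m,\m'$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\F$ be a symmetric or cyclic $*$-autonomous category that is presented by a theory and has finite hom-sets, for example one of those in Proposition~\ref{prop:examples}. Let $A$ and $B$ be formulas.
\begin{enumerate}
\item The families $\sem p$, indexed by $p\in\F(A,B)$, form a basis of the vector space of uniform families of type $A\to B$.
\item They are exactly the multiplicative uniform families of that type.
\end{enumerate}
Hence $\F$ is isomorphic to the category of formulas and multiplicative uniform families, composed model by model.
\end{theorem}

\subsection{Paired functors}

The proof passes through interpretations that preserve negation exactly, but the tensor only laxly.

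Let $E$ be a lax monoidal functor from $\F$ to vector spaces. We write $u\cdot v\in E(A\otimes B)$ for the product of $u\in E(A)$ and $v\in E(B)$, and $f(u)$ for $E(f)(u)$. Given a linear map $\tau\colon E(\bot)\to k$, each form $g$ defines a multilinear map
\[
g[u_1,\dots,u_n]=\tau\bigl(g(u_1\cdots u_n)\bigr).
\]

\begin{definition}
We call $(E,\tau)$ a \emph{paired functor} if $g[u_1,\dots,u_n]$ does not change when $g$ and its arguments are rearranged together. Evaluation then gives a pairing between $E(A)$ and $E(A^\bot)$, with $\pr u\xi=\pr\xi u$. We call $E$ \emph{perfect} if all these pairings are nondegenerate.
\end{definition}

If $f$ is the transpose of $g$, then
\begin{equation}\label{eq:transpose}
g[u_1,\dots,u_n,v]=\pr{f(u_1\cdots u_n)}{v}.
\end{equation}
By rotation, any argument of $g$ can be singled out in this way. For example, let $u\in E(A\parr B)$, $\alpha\in E(A^\bot)$ and $\beta\in E(B^\bot)$. The canonical arrows $A^\bot\otimes(A\parr B)\to B$ and $(A\parr B)\otimes B^\bot\to A$ give elements $\alpha\lact u\in E(B)$ and $u\ract\beta\in E(A)$, and
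\begin{equation}\label{eq:par}
\pr{u}{\beta\cdot\alpha}=\pr{\alpha\lact u}{\beta}=\pr{u\ract\beta}{\alpha}.
\end{equation}

Every model gives a perfect paired functor $\sem{-}_\m$. If $E$ and $E'$ are perfect, then so is their \emph{difference}, which is $E\times E'$ equipped with $\tau-\tau'$. So is $E\otimes T$, equipped with $\tau\otimes\varphi$, for a Frobenius algebra $T$.

\begin{lemma}\label{lem:radical}
Let $E$ be a paired functor, and let $D$ be a subfunctor that contains the unit and is closed under products. Let $D^\circ(A)\subseteq E(A)$ be the annihilator of $D(A^\bot)$. Then $g[u_1,\dots,u_n]=0$ whenever one argument is in $D^\circ$ and the others are in $D$. Moreover $D^\circ$ is a subfunctor that contains $D\cdot D^\circ$ and $D^\circ\cdot D$. In particular $E/E^\circ$ is a perfect paired functor.
\end{lemma}

\begin{proof}
For the first claim, single out the argument in $D^\circ$ by~\eqref{eq:transpose}. The second follows from the first by pairing with an element of $D$. For the third take $D=E$, and note that $\tau=\pr{-}{1}$ vanishes on $E^\circ(\bot)$.
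\end{proof}

\begin{lemma}\label{lem:model}
A perfect paired functor $E$ determines a model $\m_E$ over $R=E(\one)$ with $\sem L=E(L)$ for every literal $L$. This identification respects the pairings, and the multilinear maps of the generators.
\end{lemma}

\begin{proof}
The product makes $R$ an algebra and each $E(A)$ a bimodule. In the symmetric case, invariance and nondegeneracy show that the symmetry sends $u\cdot v$ to $v\cdot u$. So there $R$ is commutative and the two actions agree. By invariance the pairing identifies $E(A^\bot)$ with $E(A)^*$ as a module. A form $g$ on literals gives the form $u_1\otimes\dots\otimes u_n\mapsto g(u_1\cdots u_n)$ in the category of modules. By~\eqref{eq:transpose} and invariance, this assignment preserves evaluation, transposition and rearrangement, and therefore cuts. So the equations of the theory hold.
\end{proof}

A \emph{predicate} on a perfect paired functor $E$ consists of a subalgebra $U_\one\subseteq E(\one)$ and $U_\one$-submodules $U_a\subseteq E(a)$. It is extended by letting $U_{A\otimes B}$ be the span of $U_A\cdot U_B$, and $U_{A^\bot}$ the annihilator of $U_A$. For each generator $g$ we require that $g[u_1,\dots,u_n]=0$ when all arguments are in $U$. A relation between two models is the same thing as a predicate on their difference.

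\begin{lemma}\label{lem:sound}
If $U$ is a predicate, every arrow $A\to B$ of $\F$ sends $U_A$ into $U_B$. In particular $p[u]=0$ for all $p\colon C\to\bot$ and $u\in U_C$.
\end{lemma}

\begin{proof}
By induction each $U_A$ is a $U_\one$-submodule. So the arrows that preserve $U$ include the isomorphisms for associativity, units and double negation, and they are closed under composition and tensor. A form $g$ on a nonempty sequence preserves $U$ if and only if $g[\dots]$ vanishes on $U$, and by~\eqref{eq:transpose} the same holds for its transpose. Thus the class contains the generators and is closed under transposition and rearrangement. It is therefore all of $\F$.
\end{proof}

\subsection{Separation and definability}

The main theorem follows from the next two propositions, which are proved in Section~\ref{sec:two}.

\begin{proposition}[Separation]\label{prop:sep}
For every formula $C$ and every function $\psi\colon\F(C,\bot)\to k$, there are a model $\m$ and an element $t\in\sem C_\m$ such that $p[t]=\psi(p)$ for all $p$.
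\end{proposition}

\begin{proposition}[Definability]\label{prop:def}
Let $V$ be a perfect paired functor in which every $V(A\otimes B)$ is spanned by products. Let $t\in V(C)$ satisfy $p[t]=0$ for all $p\in\F(C,\bot)$. Then there are a Frobenius algebra $(\widehat T,\widehat\varphi)$, a predicate $U$ on $V\otimes\widehat T$, and an element $c\in U_C$ such that $(\id\otimes\widehat\varphi)(c)=t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=A\otimes B^\bot$. By transposition we regard arrows $A\to B$ as forms on $C$, and families as families of linear maps $\chi_\m\colon\sem C_\m\to k$. Such a family is logical if it takes equal values on related elements, and stable if $\chi_{\m\otimes T}=\chi_\m\otimes\varphi$.

Each $\sem p$ is logical by Lemma~\ref{lem:sound}. By construction it is stable and commutes with tensor products of models. Apply Proposition~\ref{prop:sep} to the indicator function of each $p$, and take the product of the resulting models. This gives a model $\m_0$ with elements $t_p$ such that $q[t_p]$ is $1$ for $q=p$ and $0$ otherwise. So the $\sem p$ are linearly independent.

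Let $\chi$ be uniform, let $\m$ be a model, and let $t\in\sem C_\m$. Put $t'=\sum_p p[t]\,t_p$. Then $p[t]=p[t']$ for all $p$, so Proposition~\ref{prop:def} applies to the element $(t,t')$ of the difference of $\m$ and $\m_0$. It gives a relation between $\m\otimes\widehat T$ and $\m_0\otimes\widehat T$, and related elements $c,c'$ that $\id\otimes\widehat\varphi$ sends to $t,t'$. Therefore
\[
\chi_\m(t)=\chi_{\m\otimes\widehat T}(c)=\chi_{\m_0\otimes\widehat T}(c')
=\chi_{\m_0}(t')=\sum_p\chi_{\m_0}(t_p)\,p[t].
\]
The coefficients $\lambda_p=\chi_{\m_0}(t_p)$ depend on neither $\m$ nor $t$. This proves (1).

If $\chi$ is also multiplicative, evaluate it at $t_p\otimes t_q$ in $\m_0\otimes\m_0$. We get $\lambda_p^2=\lambda_p$, and $\lambda_p\lambda_q=0$ for $p\ne q$. Since $\chi\neq0$, one coefficient is $1$ and the others are $0$. This proves (2).
\end{proof}

\subsection{The hypotheses are needed}

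One might hope that logical relations alone characterize the proofs. They do not.

\begin{proposition}
For $\F=\PN(\cA)$ there is a logical family that is not stable, and a stable family that is not logical.
\end{proposition}

\begin{proof}
A commutative algebra is a product of local ones. Let $e$ be the idempotent that selects the factors that are fields, and consider multiplication by $e$ on $\sem{\bot\otimes\bot}$. It is the identity over $k$ and zero over the Frobenius algebra $k[x]/(x^2)$, so it is not stable.

To see that it is logical, take a relation and put $S=U_\one$ and $Q=R\times R'$. Let $S^\perp\subseteq Q^*$ be the annihilator of $S$. Then $U_\bot=(1,-1)S^\perp$, so $U_{\bot\otimes\bot}$ is spanned by the products of two elements of $S^\perp$. Splitting $Q$ by the idempotents of $S$, we may assume that $S$ is local. If $e=1$ there is nothing to prove. Otherwise $Q$ has a local factor $Q_1$ with maximal ideal $\mathfrak n\ne0$. Any $\xi\in eQ^*$ vanishes on the maximal ideal of $S$, which is nilpotent. The residue field of $S$ embeds in $Q_1/\mathfrak n$, so there is $\eta\in(Q_1/\mathfrak n)^*$ with $\xi+\eta\in S^\perp$. Now $\mathfrak n\eta=0$, and $\eta\in\mathfrak nQ_1^*$ because $\eta$ vanishes on the socle of $Q_1$. For two such pairs this gives $\eta\otimes\eta'=0$, and so $(\xi+\eta)\otimes(\xi'+\eta')=\xi\otimes\xi'$. Hence $U_{\bot\otimes\bot}$ contains the whole image of $e$.

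For the second family, of type $\one\to\one$, multiply by the idempotent that selects the Gorenstein factors. It is stable, because a flat local homomorphism with Gorenstein closed fibre preserves and reflects the Gorenstein property. It is $1$ over $k$ and $0$ over $k[x,y]/(x,y)^2$. So it is not a multiple of the identity, which is the only net $\one\to\one$. By Theorem~\ref{thm:main} it is not logical.
\end{proof}

\begin{remark}
Some finiteness assumption on the generators is also needed. If the generating category is a finitely generated infinite simple group, then by Malcev's theorem all its finite-dimensional representations are trivial, and separation fails. Nor can a single model give linear independence at all types. In $\PN(\cA)$ there are $n!$ arrows $a^{\otimes n}\to a^{\otimes n}$, and their values lie in a space of dimension at most $(\dim M_a)^{2n}$.
\end{remark}

\section{An algebra of substitutions}\label{sec:two}

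Both propositions meet the same obstacle. An element of a tensor product of modules is a sum of products, whereas a proof $h$ of $A\otimes B$ from hypotheses need not be a product. We therefore introduce variables $y$ and $z$, and a \emph{scalar} that means ``let $y\otimes z$ be $h$''. Then $h$ becomes this scalar times the product of $y$ and $z$.

These scalars commute, so the order of the substitutions has to be recovered from the variables that they use. We will also need to force some substitutions to happen before others. For this purpose a scalar may delay the use of a variable.

\subsection{Boxes and executions}

Fix a formula $C$. For a node $v$ of its tree, let $C_v$ be the subformula at $v$. The \emph{wires} are the root $o$ and, for every child $y$ of a $\otimes$-node, the node $y$ and a copy $y^-$ of it. We put $C_{y^-}=C_y$. For a node $v$, let $w(v)$ be the first wire on the path of nodes from $v$ to the root, starting with $v$ itself. If $v$ is a $\parr$-node with children $v',v''$, then $w(v')=w(v'')=w(v)$.

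A \emph{word} is a sequence of distinct wires, and a \emph{state} is a word up to rearrangement. A \emph{shape} is a pair $(X,Y)$ of words of one of two kinds:
\begin{itemize}
\item \emph{splitting} at a $\otimes$-node $v$ with left and right children $y,z$: here $X$ contains $w(v)$, and $Y=y^-z^-$;
\item \emph{finishing} for a child $y$ of a $\otimes$-node: here $X$ contains $y^-$, and $Y=y$.
\end{itemize}

Suppose that each wire $x$ is assigned an object $W_x$ of a $*$-autonomous category, which will be either $\F$ or the category of vector spaces. Let $W_X$ be the tensor product along a word $X$. Suppose also that we are given a finite set of \emph{operations}, each consisting of a shape $(X,Y)$ and an arrow $h\colon W_X\to W_Y$. The operation \emph{consumes} the wires of $X$ and \emph{produces} those of $Y$. It takes a state $XZ$ to the state $YZ$, and it pulls a form $g$ on $YZ$ back to the form $g\circ(h\otimes\id)$ on $XZ$. Forms on a state are understood up to rearrangement. A \emph{run} is a sequence of such steps.

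\begin{lemma}\label{lem:fresh}
In a run from the state $o$, the wire $o$ is never produced, and each wire is produced at most once and consumed at most once. In particular no step creates a repetition.
\end{lemma}

\begin{proof}
Every producer of $y$ consumes $y^-$. Every producer of $y^-$ consumes $w(v)$, where $v$ is the parent of $y$. Use induction on the distance from the root.
\end{proof}

\begin{definition}
A \emph{box} $b$ is an operation of some shape $(X_b,Y_b)$, together with a set $J_b$ of wires that contains those of $Y_b$. We say that $b$ \emph{delays} the wires of $J_b$. A \emph{monomial} is a set $\mu$ of boxes such that
\begin{enumerate}
\item no two boxes of $\mu$ consume a common wire, and
\item every wire delayed by a box of $\mu$ is produced by some box of $\mu$.
\end{enumerate}
The product of monomials $\mu$ and $\nu$ is $\mu\cup\nu$ if no wire is consumed by both, and zero otherwise. The monomials form a basis of a commutative algebra $T_0$. For an operation $h$, let $e_h$ be the monomial whose only box is $h$, delaying just the wires that $h$ produces.
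\end{definition}

Write $b\to b'$ if $b$ delays a wire that $b'$ consumes. An \emph{execution} of $\mu$ is an enumeration of its boxes that is a run from $o$, and in which $b\to b'$ implies that $b$ comes strictly before $b'$.

\begin{lemma}\label{lem:order}
If $\mu$ has an execution, then every enumeration compatible with $\to$ is an execution. All executions have the same final state and the same action on forms.
\end{lemma}

\begin{proof}
Two compatible enumerations are connected by exchanges of consecutive boxes $b,b'$ that are unrelated by $\to$. In such a pair $b'$ consumes no wire of $Y_b$. Since $Y_b$ is nonempty, the state before the two steps can be written $X_bZX_{b'}Z'$. The two steps then commute, by functoriality of the tensor.
\end{proof}

We write $\mu\downarrow X$ if $\mu$ has an execution with final state $X$. In that case $\mu^*g$ denotes the form on $W_o$ obtained by pulling back a form $g$ on $X$. The assertion $\mu\downarrow X$ is taken to be false if $\mu$ is a zero product or $X$ has a repetition. If $\mu$ produces $y$, let $\mu^y$ be the monomial obtained by making all its boxes delay $y$. Put $\mu^{yz}=(\mu^y)^z$, and extend these notations linearly.

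\begin{lemma}\label{lem:absorb}
Let $\mu$ and $\nu$ be monomials.
\begin{enumerate}
\item Let $h$ have shape $(X,Y)$. Then $e_h\nu\downarrow YZ$ if and only if $\nu\downarrow XZ$, and in that case $(e_h\nu)^*g=\nu^*(g\circ(h\otimes\id))$.
\item Let $\mu$ produce $y$, and let $X$ contain $y$. Then $\mu^y\nu\downarrow X$ if and only if $\mu\nu\downarrow X$, and the two actions on forms agree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We can append $h$ to an execution of $\nu$ ending in $XZ$, since the wires of $Y$ are new by Lemma~\ref{lem:fresh}. Conversely, suppose that $e_h\nu\downarrow YZ$. Then no wire of $Y$ is consumed, so by Lemma~\ref{lem:order} we can put $h$ last and remove it. (2) The wire $y$ is never consumed, so delaying it imposes no condition.
\end{proof}

The next lemma says that every context treats $\mu^{yz}$ as if $y$ and $z$ were used together, at the very end.

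\begin{lemma}[Postponement]\label{lem:postpone}
Let $y,z$ be the left and right children of a $\otimes$-node, let $\nu$ be a monomial, and let $X$ be a word. Suppose that $\mu^{yz}\nu\downarrow X$ for at least one monomial $\mu$ that produces $y$ and $z$. Then there are a monomial $\nu_0$, a word $Z$, and a run $\nu_1$ from $yzZ$ to $X$, such that $\nu_0$ and $\nu_1$ use only operations of $\nu$, and for \emph{every} monomial $\mu$ that produces $y$ and $z$,
\[
\mu^{yz}\nu\downarrow X\quad\Longleftrightarrow\quad\mu\nu_0\downarrow yzZ.
\]
When these hold, $(\mu^{yz}\nu)^*g=(\mu\nu_0)^*(\nu_1^*g)$.
\end{lemma}

\begin{proof}
Let $\nu_1$ consist of the boxes of $\nu$ that consume $y$ or $z$, and all boxes reachable from these by $\to$ within $\nu$. By hypothesis $\to$ is acyclic on $\nu$. Fix an enumeration of $\nu_1$ compatible with it. Let $\nu_0$ consist of the remaining boxes, with their delays restricted to the wires that the remaining boxes produce.

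Suppose that $\mu^{yz}\nu\downarrow X$. No box of $\mu$ consumes $y$ or $z$, since it would have to precede itself. From every box of $\mu^{yz}$ there is a path to every box of $\nu_1$. Hence no arrow leads from $\nu_1$ to $\mu^{yz}$, and by definition none leads to the rest of $\nu$. By Lemma~\ref{lem:order} there is an execution that ends with $\nu_1$, in the fixed order.

The state just before $\nu_1$ is found by undoing these steps from $X$, so it does not depend on $\mu$. It contains $y$ and $z$, and we claim that it can be written $yzZ$. Only the cyclic case needs an argument. The wires $y^-z^-$ are adjacent when they are produced. Each is consumed by its own finishing operation, which therefore does not consume the other, and $y,z$ are not consumed before $\nu_1$. Since every operation replaces a nonempty subword, nothing is ever inserted between the two positions. This proves the claim. The part of the execution before $\nu_1$, with its delays reduced, is an execution of $\mu\nu_0$. We have shown the implication from left to right, and the formula.

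For the converse, fix one execution as above, for the monomial given in the hypothesis. Call it the reference execution. Suppose that $\mu\nu_0\downarrow yzZ$, and append $\nu_1$ to an execution. The result is a run from $o$ to $X$, so by Lemma~\ref{lem:fresh} the product $\mu^{yz}\nu$ is nonzero. We must check that none of its boxes delays a wire consumed at the same step or earlier.

Consider a box in the first part, before $\nu_1$. Compared with $\mu\nu_0$, its additional delayed wires are $y$, $z$, or wires produced by $\nu_1$. None of these is consumed in the first part.

Now let a box $b$ of $\nu_1$ delay a wire $x$. If $x$ is consumed in $\nu_1$, this happens after $b$, as it does in the reference execution. Suppose that $x$ is consumed in the first part. Then $x$ is not in $yzZ$ and is not produced by $\nu_1$. Since $\nu$ is a monomial, it produces $x$, and so $\nu_0$ does. In the reference execution, too, $x$ is then produced in the first part and absent from $yzZ$. So it is consumed there before $b$, which is a contradiction.
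\end{proof}

\subsection{Separation}

In this section we prove Proposition~\ref{prop:sep}. Let $C$ and $\psi$ be given. Take $W_x=C_x$ in $\F$, and write $C_X$ for $W_X$. As operations take \emph{all} arrows $C_X\to C_Y$, for all shapes $(X,Y)$.

Let $E_0(B)$ have as basis the expressions $\mu f$, where $\mu$ is a monomial and $f$ is a \emph{term}, that is, a word $X$ together with an arrow $C_X\to B$. Arrows act by composition. The product of $\mu f$ and $\nu f'$ is $(\mu\nu)(f\otimes f')$, with the words concatenated, and is zero if the words overlap. For $B=\bot$ put
\[
\tau(\mu f)=\begin{cases}\psi(\mu^*f)&\text{if }\mu\downarrow X,\\ 0&\text{otherwise.}\end{cases}
\]
This is a paired functor, because $T_0$ is commutative and states are taken up to rearrangement. By Lemma~\ref{lem:radical}, $E=E_0/E_0^\circ$ is perfect. Put $R=E(\one)$. The algebra $T_0$ maps to $R$, and its left and right actions on each $E(B)$ agree.

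For a wire $x$, let $\bar x\in E(C_x)$ be the identity term with word $x$. For a word $Y$, let $\bar Y$ be the product of these elements along $Y$. Pairing with an arbitrary $\nu f$ and using Lemma~\ref{lem:absorb}, we obtain two identities in $E$:
\begin{align}
h&=e_h\bar Y&&\text{if $h$ is an operation of shape $(X,Y)$,}\label{eq:absorb}\\
\mu\bar y&=\mu^y\bar y&&\text{if $\mu$ produces $y$.}\label{eq:delay}
\end{align}

For a node $v$, let $N_v\subseteq E(C_v)$ be spanned by the $\mu f$ whose word contains $w(v)$. It is an $R$-submodule. The main step is that the elements of $N_v$ can be split into products in an $R$-linear way.

\begin{lemma}\label{lem:section}
Let $v$ be a $\otimes$-node with children $y,z$. There is a module map $\sigma\colon N_v\to N_y\otimes_RN_z$ whose composite with the product map $N_y\otimes_RN_z\to E(C_v)$ is the inclusion.
\end{lemma}

\begin{proof}
Let $P_y\subseteq E(C_y)$ be the submodule spanned by the $\mu h$ whose word contains $y^-$. Such a term $h$ is a finishing operation, so $\mu h=\mu e_h\bar y$ by~\eqref{eq:absorb}. In particular $P_y\subseteq N_y$. Define $P_z$ in the same way, and let $Q$ be the image of $P_y\otimes_RP_z$ in $N_y\otimes_RN_z$. Every element of the submodule $Q$ can be written $q\bar y\otimes\bar z$, where $q$ is a linear combination of monomials that produce $y$ and $z$.

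A term $h$ of type $C_v$ whose word contains $w(v)$ is a splitting operation, so $\mu h=\mu e_h\,\overline{y^-}\cdot\overline{z^-}$. Hence the image of $Q$ in $E(C_v)$ contains $N_v$. It now suffices to show that the product map is injective on $Q$, for then $\sigma$ is a restriction of its inverse.

Suppose that $q\bar y\cdot\bar z=0$. We claim that $q^{yz}=0$ in $R$. Pair it with $\nu g\in E(\bot)$, where $g$ has word $X$. If the hypothesis of Lemma~\ref{lem:postpone} fails, the result is zero. Otherwise let $f\colon C_Z\to C_v^\bot$ be the arrow that corresponds to the form $\nu_1^*g$ on $yzZ$. Applying the lemma to each monomial of $q$ gives
\[
\pr{q^{yz}}{\nu g}=\pr{q\bar y\cdot\bar z}{\nu_0f}=0.
\]
This proves the claim. By~\eqref{eq:delay}, we conclude that in $N_y\otimes_RN_z$
\[
q\bar y\otimes\bar z=q^y\bar y\otimes\bar z=\bar y\otimes q^y\bar z=\bar y\otimes q^{yz}\bar z=0.\qedhere
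\]
\end{proof}

Let $\m=\m_E$ be the model of Lemma~\ref{lem:model}. By that lemma, the diagonals at the literals define a predicate $U$ on the difference of $E$ and $\sem{-}_\m$.

\begin{lemma}\label{lem:theta}
For every node $v$ there is a module map $\theta_v\colon N_v\to\sem{C_v}$ such that $(n,\theta_vn)\in U_{C_v}$ for all $n\in N_v$.
\end{lemma}

\begin{proof}
We use induction on $C_v$. At a leaf take the inclusion. At a $\otimes$-node take $(\theta_y\otimes\theta_z)\circ\sigma$, which has the required property by Lemma~\ref{lem:section}.

Let $v$ be a $\parr$-node with children $v',v''$, and let $n\in N_v$. For $\alpha\in E(C_{v'}^\bot)$ and $\beta\in E(C_{v''}^\bot)$ we have $\alpha\lact n\in N_{v''}$ and $n\ract\beta\in N_{v'}$, because $w(v')=w(v'')=w(v)$. By~\eqref{eq:par}, the number $\pr n{\beta\cdot\alpha}$ therefore depends only on the linear maps that $\alpha$ and $\beta$ induce on $N_{v'}$ and $N_{v''}$. Since $E$ is perfect, all elements of $N_{v'}^*$ and $N_{v''}^*$ are induced in this way. We obtain a module map
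\[
N_v\longrightarrow(N_{v''}^*\otimes_RN_{v'}^*)^*=N_{v'}\parr N_{v''}.
\]
Let $\theta_v$ be its composite with $\theta_{v'}\parr\theta_{v''}$.

Suppose that $(\alpha,\alpha')\in U_{C_{v'}^\bot}$ and $(\beta,\beta')\in U_{C_{v''}^\bot}$. By the induction hypothesis, $\alpha'\circ\theta_{v'}$ and $\beta'\circ\theta_{v''}$ are the linear maps induced by $\alpha$ and $\beta$. Hence $\pr{\theta_vn}{\beta'\otimes\alpha'}=\pr n{\beta\cdot\alpha}$, which says that $(n,\theta_vn)\in U_{C_v}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Put $t=\theta_o(\bar o)$. Lemmas~\ref{lem:theta} and~\ref{lem:sound} give $p[t]=p[\bar o]$ for every $p\colon C\to\bot$. The empty monomial has final state $o$, so $p[\bar o]=\psi(p)$.
\end{proof}

\subsection{Definability}

We turn to Proposition~\ref{prop:def}. Let $V$, $C$ and $t$ be given. This time we work in vector spaces, with $W_x=V(C_x)$. The iterated product is a map $\pi_X\colon W_X\to V(C_X)$, and it is surjective when $X$ is nonempty.

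For each shape $(X,Y)$ and each arrow $f\colon C_X\to C_Y$ of $\F$, choose a linear map $h\colon W_X\to W_Y$ with $\pi_Yh=V(f)\pi_X$. These are the \emph{definable} operations. Add finitely many further operations, so that those of each shape span all linear maps $W_X\to W_Y$. Call a linear map $W_X\to k$ a \emph{definable form} if it is $g[\dots]$ for a form $g$ of $\F$. Definable forms are closed under rearrangement and under pullback by definable operations.

Let $T_1=T_0\otimes\bigoplus_XW_X^*$, where $X$ ranges over all words. The product of $\mu\xi$ and $\nu\xi'$ is $(\mu\nu)(\xi\otimes\xi')$, and is zero if the words overlap. For $\xi\in W_X^*$ put
\[
\varphi(\mu\xi)=\begin{cases}(\mu^*\xi)(t)&\text{if }\mu\downarrow X,\\0&\text{otherwise.}\end{cases}
\]
The value of $\varphi$ on a product is invariant under rearrangement of the factors. So $\{s\mid\varphi(sT_1)=0\}$ is a two-sided ideal. The quotient $T$ is a Frobenius algebra, which is commutative in the symmetric case.

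Let $E=V\otimes T$. A linear map $F\colon W_X\to V(B)$ is an element of $V(B)\otimes W_X^*$. Thus $E(B)$ is spanned by elements $\mu F$, each with a word $X$. Let $\bar x\in E(C_x)$ be given by the identity of $W_x$. Pairing with an arbitrary $\nu F$ and using Lemma~\ref{lem:absorb}, we see that~\eqref{eq:delay} holds again, and that $\pi_Yh=e_h\bar Y$ for every operation $h$. The identity map $W_{y^-}\to W_y$ is a definable finishing operation, which we call $i_y$. For a splitting operation $h$ at a node with children $y,z$, we therefore have
\begin{equation}\label{eq:split}
\pi_Yh=e_he_{i_y}e_{i_z}\,\bar y\cdot\bar z.
\end{equation}

Let $D(B)\subseteq E(B)$ be spanned by the elements $\mu\,(V(f)\pi_X)$, where $f\colon C_X\to B$ is an arrow of $\F$ and all operations of $\mu$ are definable. Then $D$ is a subfunctor that contains the unit and is closed under products. Define $D^\circ$ as in Lemma~\ref{lem:radical}.

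We cannot use $D$ itself as a predicate, since $D(A^\bot)$ need not be the annihilator of $D(A)$. To repair this, let
\[
\widehat T=T[\delta]/(\delta^2),\qquad\widehat\varphi(s+\delta s')=\varphi(s').
\]
Then $V\otimes\widehat T=E\oplus\delta E$, and its pairing is
\[
\pr{u+\delta u'}{v+\delta v'}=\pr u{v'}+\pr{u'}v,
\]
where the pairings on the right are those of $E$. For each literal put $U_L=D(L)+\delta D^\circ(L)$. The annihilator of $U_L$ is $U_{L^\bot}$. By Lemma~\ref{lem:radical}, $U_\one$ is a subalgebra, each $U_a$ is a $U_\one$-submodule, and the generators vanish on $U$. So we have a predicate, which we extend to all formulas.

For a node $v$, let $I_v$ be the ideal of $T$ spanned by the $\mu\xi$ whose word contains $w(v)$. Let $N_v$ be spanned by those of the above generators of $D(C_v)$ whose word contains $w(v)$, and let
\[
K_v=D^\circ(C_v)\cap\bigl(V(C_v)\otimes I_v\bigr).
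\]
Note that $N_v$ is also contained in $V(C_v)\otimes I_v$.

\begin{lemma}\label{lem:inU}
For every node $v$ we have $N_v+\delta K_v\subseteq U_{C_v}$.
\end{lemma}

\begin{proof}
We use induction on $C_v$. The case of a leaf is immediate.

\smallskip\noindent\emph{The case of a $\parr$-node.} Let $v',v''$ be the children, and put $I=I_v=I_{v'}=I_{v''}$. Let $n\in N_v$, $c\in K_v$ and $\alpha=\alpha_0+\delta\alpha_1\in U_{C_{v'}^\bot}$. By~\eqref{eq:par} it suffices to show that
\[
\alpha\lact(n+\delta c)=\alpha_0\lact n+\delta\,(\alpha_0\lact c+\alpha_1\lact n)
\]
belongs to $U_{C_{v''}}$. By the induction hypothesis for $v'$, the element $\alpha_0$ annihilates $K_{v'}$, and $\alpha_1$ annihilates $N_{v'}$.

The annihilator of $K_{v'}$ is $D(C_{v'}^\bot)+V(C_{v'}^\bot)\otimes I^\perp$, where $I^\perp=\{s\mid\varphi(sI)=0\}$. Since $T$ is Frobenius and $I$ is an ideal, $I^\perp I=0$. So the second summand contributes nothing to $\alpha_0\lact n$ or $\alpha_0\lact c$, and in these two terms we may assume that $\alpha_0$ is in $D$. Then $\alpha_0\lact n\in N_{v''}$, and $\alpha_0\lact c\in K_{v''}$ by Lemma~\ref{lem:radical}.

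For $\beta\in D(C_{v''}^\bot)$ we have $n\ract\beta\in N_{v'}$, so $\pr{\alpha_1\lact n}\beta=\pr{n\ract\beta}{\alpha_1}=0$. Since $\alpha_1\lact n$ has coefficients in $I$, it too is in $K_{v''}$. The induction hypothesis for $v''$ completes this case.

\smallskip\noindent\emph{The case of a $\otimes$-node.} Let $y,z$ be the children. A generator of $N_v$ is $\mu\,(\pi_Yh)$, where $h$ is a definable splitting operation. By~\eqref{eq:split} it is the product of $\mu e_he_{i_y}e_{i_z}\bar y\in N_y$ and $\bar z\in N_z$. So it is in $U_{C_v}$ by the induction hypothesis.

Now let $c\in K_v$. It is a combination of elements $\mu F$ whose word contains $w(v)$. Each such $F$ factors through the surjection $\pi_{y^-z^-}$, by a linear combination of splitting operations. By~\eqref{eq:split} and~\eqref{eq:delay},
\[
c=q\bar y\cdot\bar z=q^{yz}\bar y\cdot\bar z,
\]
where $q$ is a combination of monomials that produce $y$ and $z$.

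We claim that $q^{yz}\in D^\circ(\one)$. Pair it with a generator $\nu\,(V(g)\pi_X)$ of $D(\bot)$. If the hypothesis of Lemma~\ref{lem:postpone} fails, the result is zero. Otherwise the lemma gives $\nu_0$ and $\nu_1$, all of whose operations are definable. The pullback of $g[\dots]$ by $\nu_1$ is then a definable form on $yzZ$. So it comes from an arrow $f\colon C_Z\to C_v^\bot$ of $\F$, and
\[
\pr{q^{yz}}{\nu\,(V(g)\pi_X)}=\pr{q\bar y\cdot\bar z}{\nu_0\,(V(f)\pi_Z)}.
\]
The right side is zero, because it pairs $c\in D^\circ$ with an element of $D$. This proves the claim.

It follows from Lemma~\ref{lem:radical} that $q^{yz}\bar y\in K_y$. Hence $\delta c$ is the product of an element of $\delta K_y$ with $\bar z\in N_z$, and it is in $U_{C_v}$ by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:def}]
We show that $\bar o\in K_o$. Its coefficients are in $I_o$. Pair it with a generator $\nu\,(V(f)\pi_X)$ of $D(C^\bot)$. The result is zero unless $\nu\downarrow oX$. Every nonempty run from $o$ consumes $o$, so in that case $\nu$ and $X$ are empty. Then $f\colon\one\to C^\bot$ corresponds to some $p\colon C\to\bot$, and the result is $p[t]=0$.

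By Lemma~\ref{lem:inU}, the element $c=\delta\bar o$ is in $U_C$. If $(b_i)$ is a basis of $V(C)$ and $(b_i^*)$ is the dual basis, then
\[
(\id\otimes\widehat\varphi)(c)=(\id\otimes\varphi)(\bar o)=\sum_ib_i^*(t)\,b_i=t.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The two ingredients of a theory of proof nets with units both have exact counterparts in linear algebra. Correctness corresponds to uniformity, and the equivalence of proof graphs corresponds to equality of module maps. The same algebra of substitutions establishes both facts, with or without Mix or commutativity.

Several questions remain.
\begin{itemize}
\item \emph{The size of the models.} Our algebras are very large, and the theorem gives no efficient test for equality. None should be expected, in view of~\cite{HH16}. It would still be useful to know the least dimension needed to separate the arrows of a given type.
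\item \emph{Two negations.} Finite-dimensional bimodules are always cyclic. A description of the free non-symmetric $*$-autonomous category with distinct left and right negations needs a larger class of models.
\item \emph{The additives.} Products and coproducts of modules coincide, so our models and relations do not distinguish the two additive connectives. We do not know whether a refinement of them would give a theorem of the same kind.
\end{itemize}

\end{document}
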